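\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pr}{\mathrm{pr}}

\title[Duality for quantum KZB equations]{Fourier--Mukai duality for quantum KZB equations and the elliptic Cherednik--Matsuo correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

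\begin{abstract}
Stokman built a nine-parameter family of boundary quantum Knizhnik--Zamolodchikov--Bernard (KZB) equations from connection matrices of quantum affine KZ equations. We show that the quantum KZB equations of any root datum, and those of the nine-parameter family, form the kernel of a derived equivalence between an elliptic double affine Hecke algebra and its Langlands dual. The equivalence interchanges the step and the level.

At level zero we obtain an elliptic Cherednik--Matsuo correspondence with van Diejen's spectral problem. For generic parameters we prove that this spectral problem is irreducible at every eigenvalue. The spin-$\frac12$ equations have nonzero level. We find the scalar equation that corresponds to them, and we show that the relation with van Diejen's system which Stokman expected fails for generic parameters.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
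\tableofcontents

\section{Introduction}

In \cite{C1,C2} Cherednik introduced the quantum affine KZ equations and related their solutions, for principal series modules, to common eigenfunctions of the Macdonald operators. This is the difference Cherednik--Matsuo correspondence, see also \cite{S1}. Stokman \cite{S2,S3} computed the connection matrices of these equations. They are elliptic solutions of dynamical Yang--Baxter and reflection equations. From Baxter's dynamical $R$-matrix and two such $K$-matrices he assembled a nine-parameter boundary version of the quantum KZB equations of \cite{Fe,FTV}. At the end of \cite[\S 2.8]{S3} he expects that these equations, and their analogs for the XYZ chain, are related by a Cherednik--Matsuo correspondence to the nine-parameter elliptic system of van Diejen \cite{vD} and Komori and Hikami \cite{KH}.

In this paper we identify the role of the quantum KZB equations in the theory of elliptic Hecke algebras, and we decide this expectation.

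An elliptic double affine Hecke algebra $\cH$ is a sheaf of difference-reflection operators on an abelian variety \cite{GKV,R1}. Besides its couplings it has a \emph{step} $\hbar$ and a twisting parameter $\ell$, the \emph{level}. Let $\cH^\vee$ be the algebra of the Langlands dual data, with step $\ell$ and level $\hbar$. Our main result (Theorem \ref{duality}) is an equivalence of derived categories
\[
D(\textup{mod-}\cH^\vee)\simeq D(\cH\textup{-mod})
\]
whose kernel is the system of quantum KZB equations. It holds in every rank and for all values of the step and the level. It is the elliptic counterpart of Cherednik's duality theorem for double affine Hecke algebras \cite{CB}. In type $C^\vee C_n$ it yields derived equivalences along the $\mathrm{SL}_2(\Z)$-orbit of $(\hbar,\ell)$ (Corollary \ref{sl2}).

For the nine-parameter family we obtain three further results.

Firstly, van Diejen's spectral problem is equivalent, at every eigenvalue, to a quantum KZB system of level zero and rank $2^nn!$ (Theorem \ref{CM}).

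Secondly, for generic parameters this system is irreducible at every eigenvalue (Theorem \ref{irr}). In the trigonometric case the spin-$\frac12$ equations of rank $2^n$ occur along a curve of eigenvalues. In the elliptic case no system of rank $2^n$ occurs at all.

Thirdly, Stokman's spin-$\frac12$ equations have level $2n\kappa$, where $\kappa$ is the bulk coupling. They do admit a Cherednik--Matsuo correspondence, but with van Diejen's operator replaced by its deformation to that level (Theorem \ref{CMspin}). They admit none with a system of finite rank (Proposition \ref{nofinite}).

Several ingredients are known. The dynamical operators and their braid relations are due to Shibukawa and Ueno \cite{SU}, Cherednik \cite{C3} and Komori and Hikami \cite{KH,Ko}. The duality of the boundary couplings appears in \cite{S2} and in Chalykh's work \cite{Cha}. For finite Weyl groups, a related symmetry of elliptic classes was found by Rim\'anyi and Weber \cite{RW}. Also for finite Weyl groups, Zhao and Zhong \cite{ZZ} used dynamical operators to define a Fourier--Mukai functor for the algebras of \cite{GKV}. Rains \cite{R2} constructed derived equivalences of the noncommutative rational surfaces that govern the rank one case, and multivariable analogs are among the problems raised in \cite{R1}. We treat the Hecke algebras themselves and not Rains' projective compactifications of them.

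Section \ref{sec2} states the results for the nine-parameter family. Section \ref{sec3} develops the general theory, and its last two subsections prove the statements of Section \ref{sec2}.

\section{The Cherednik--Matsuo correspondence for boundary qKZB equations}\label{sec2}

\subsection{The couplings}
Let $n\geq2$. Fix $\tau$ in the upper half plane, and put $\Gamma=\Z+\tau\Z$ and $E=\C/\Gamma$. With $\vartheta$ the odd Jacobi theta function, let
\[
\sigma(x,y)=\frac{\vartheta'(0)\vartheta(x+y)}{\vartheta(x)\vartheta(y)}.
\]
This function is symmetric, odd and one-periodic, and $\sigma(x+\tau,y)=e^{-2\pi\ii y}\sigma(x,y)$. Its residue at $x=j+k\tau$ is $e^{-2\pi\ii ky}$, and $\sigma(x,y)\sigma(-x,y)=\wp(y)-\wp(x)$.

Write the four half periods as $\omega_r=(j_r+k_r\tau)/2$ with $j_r,k_r\in\{0,1\}$. For $\nu\in\C^4$ set
\[
v_\nu(x,y)=\sum_r\nu_re^{-2\pi\ii k_ry}\sigma(x-\omega_r,2y),\qquad
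\nu_s^\vee=\frac12\sum_r(-1)^{j_rk_s+k_rj_s}\nu_r .
\]

\begin{lem}\label{vlem}
\textup{(i)} $v_\nu$ is odd and one-periodic, and $v_\nu(x+\tau,y)=e^{-4\pi\ii y}v_\nu(x,y)$. Its poles in $x$ are at most simple. The residue at $x=(j+k\tau)/2\in\omega_r+\Gamma$ is $\nu_re^{-2\pi\ii ky}$.

\textup{(ii)} $v_\nu(x,y)=v_{\nu^\vee}(y,x)$.

\textup{(iii)} $v_\nu(x,y)v_\nu(-x,y)=\sum_r(\nu_r^\vee)^2\wp(y-\omega_r)-\sum_r\nu_r^2\wp(x-\omega_r)+\textup{const}$.
\end{lem}
\begin{proof}
(i) follows from the properties of $\sigma$. The two sides of (ii) have the same multipliers in $y$ and the same residue $\nu_s^\vee e^{-2\pi\ii k_sx}$ at $y=\omega_s$. For generic $x$ their difference is a holomorphic section of a nontrivial line bundle of degree zero, so it vanishes. The left side of (iii) is even and elliptic in each variable, and (i) and (ii) give its principal parts.
\end{proof}

The couplings are a number $t\in\C\setminus\Gamma$ and, for $i=0,n$, a pair $(\nu^{(i)},u_i)$ with $0\neq\nu^{(i)}\in\C^4$ and $u_i\in\C$. Put
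\begin{align*}
v_i&=\sigma,& U_i(x)&=\wp(t)-\wp(x)&&(1\leq i<n),\\
v_i&=v_{\nu^{(i)}},& U_i(x)&=u_i-\textstyle\sum_r(\nu_r^{(i)})^2\wp(x-\omega_r)&&(i=0,n).
\end{align*}
The dual functions $U_i^\vee$ are defined by
\begin{equation}\label{UU}
v_i(x,y)v_i(-x,y)=U_i(x)-U_i^\vee(y).
\end{equation}
They have the same form as the $U_i$, with $\nu$ replaced by $\nu^\vee$. The rescaling $(\nu,u)\mapsto(a\nu,a^2u)$ is inessential, so there are nine parameters.

Choose meromorphic functions $c_i$ and $c_i^\vee$, with no poles other than those of $U_i$ and $U_i^\vee$, such that $c_i(x)c_i(-x)=U_i(x)$ and $c_i^\vee(y)c_i^\vee(-y)=U_i^\vee(y)$. For $1\leq i<n$ we take $c_i=\sigma(\cdot,t)$ and $c_i^\vee=\sigma(\cdot,-t)$. Other choices at $i=0,n$ only change the equations below by scalar factors.

\subsection{The boundary qKZB equations}
Let $W=W_0\ltimes\Z^n$ be the affine Weyl group of type $C_n$, with simple reflections $s_0,\ldots,s_n$. Fix $\hbar,\ell\in\C$. The group acts on $z\in\C^n$ with step $\hbar$. Here $s_i$ exchanges $z_i$ and $z_{i+1}$, $s_n$ negates $z_n$, and $s_0$ replaces $z_1$ by $\hbar-z_1$. It acts on $\xi\in\C^n$ in the same way with step $\ell$. Put
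\[
x_0=\tfrac{\hbar}{2}-z_1,\qquad x_i=z_i-z_{i+1}\quad(1\leq i<n),\qquad x_n=z_n,
\]
and define $y_i$ likewise from $\xi$ and $\ell$. We write $v_i(z,\xi)$ for $v_i(x_i,y_i)$, and similarly for $U_i$, $c_i$ and their duals.

\begin{defi}
The universal quantum KZB equations of step $\hbar$ and level $\ell$ are
\begin{equation}\label{univ}
c_i(z)F(s_iz,\xi)+c_i^\vee(\xi)F(z,s_i\xi)=v_i(z,\xi)F(z,\xi),\qquad 0\leq i\leq n.
\end{equation}
\end{defi}

Let $\cM$ be the field of meromorphic functions of $z$. Let $\bD=\cM\rtimes W$, and let $\bA=\cM\rtimes\Z^n$ be its subalgebra of difference operators. Set
\[
\phi_i=c_is_i,\qquad D_i(\xi)=v_i(\cdot,\xi)-\phi_i .
\]
For a reduced expression $w=s_{i_1}\cdots s_{i_k}$ put $\phi_w=\phi_{i_1}\cdots\phi_{i_k}$ and
\[
D_w(\xi)=D_{i_1}(s_{i_2}\cdots s_{i_k}\xi)\cdots D_{i_{k-1}}(s_{i_k}\xi)D_{i_k}(\xi).
\]
Neither depends on the reduced expression (see Proposition \ref{braid} for $D_w$).

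We encode a compatible linear system for functions $F_\pi(z)$ by the $\bD$-module with an $\cM$-basis $\{e_\pi\}$ that obeys the same relations. The $\bA$-linear maps from this module to $\cM$ are the solutions of the associated quantum KZ(B) equations. The $\bD$-linear maps are the $W_0$-invariant solutions.

The spin-$\frac12$ equations arise as follows. Let $t=2\kappa$ and $\ell=2n\kappa$. A \emph{path} is a sequence $\pi=(a_0,\ldots,a_n)$ with $a_{j-1}-a_j=\epsilon_j\kappa$ and $\epsilon_j=\pm1$. Its weight $\gamma_\pi\in\C^n$ has coordinates $\epsilon_ja_{j-1}+(n-j)\kappa$. Let $s_i\pi$ be the other path that agrees with $\pi$ away from position $i$. It has weight $s_i\gamma_\pi$. It exists unless $1\leq i<n$ and $\epsilon_i=\epsilon_{i+1}$, and in that case $y_i(\gamma_\pi)=t$ and $c_i^\vee(\gamma_\pi)=0$. So \eqref{univ} restricts to a closed system
\begin{equation}\label{spin}
\phi_iF_\pi=v_i(\cdot,\gamma_\pi)F_\pi-c_i^\vee(\gamma_\pi)F_{s_i\pi},\qquad 0\leq i\leq n.
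\end{equation}

\begin{prop}\label{linkprop}
The $W$-cocycle that defines the nine-parameter boundary quantum KZB equations of \cite[\S2.8]{S3} is the cocycle of a system \eqref{spin}, provided its $K$-matrices are not anti-diagonal.
\end{prop}

The proof is in Subsection \ref{link}. In \cite{S3} the step equals a period of $E$. The construction there works for any step, and we keep $\hbar$ free.

\subsection{Van Diejen's spectral problem}
Choose $m$ with $U_n^\vee(m)=0$ and put
\[
\rho=(m+(n-1)t,\ldots,m+t,m).
\]
Then $U_i^\vee(\rho)=0$ for $i\geq1$. In this subsection and in Theorem \ref{CMspin} we take $c_n=v_n(\cdot,m)$, so that $D_i(\rho)=c_i(1-s_i)$ for $i\geq1$. We assume that $\rho$ is \emph{regular}: for all $w\in W$ we have $y_i(w\rho)\notin\Gamma$ if $1\leq i<n$, and $y_i(w\rho)\notin\frac12\Gamma$ if $i=0,n$.

Let $W$ act on $\mathbb{R}^n$ with step $1$, with fundamental alcove $A=\{\frac12>z_1>\cdots>z_n>0\}$. We attach to $w$ the alcove $w^{-1}A$. The alcoves of $w$ and $s_iw$ share a wall. We call this wall \emph{blocked} if $U_i^\vee(w\rho)=0$, a condition that depends only on the wall.

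Let $W^0$ be the set of $w$ whose alcove lies in the dominant chamber. These are the minimal coset representatives of $W/W_0$. Let $B\subset W^0$ consist of those whose alcove lies in the box
\[
0<z_i-z_{i+1}<1\quad(1\leq i<n),\qquad 0<z_n<1.
\]
Write $t_\lambda\in W$ for the translation by $-\lambda$, and let $\varpi_j=(1^j,0^{n-j})$. The box is a fundamental domain for $\Z^n$. Hence $\#B=2^nn!$, and each $w\in W^0$ is uniquely of the form $bt_\lambda$ with $b\in B$ and $\lambda=\sum_j\lambda_j\varpi_j$, $\lambda_j\geq0$.

Now let $\ell=0$. The operators $D_{t_{\varpi_j}}(\rho)$ act on $W_0$-invariant functions as commuting $W_0$-invariant difference operators $H_1,\ldots,H_n$. These are the operators of Komori and Hikami \cite{KH,Ko}. The first one is van Diejen's Hamiltonian,
\[
H_1=\sum_{j,\,\epsilon=\pm1}c_n(\epsilon z_j)\,c_0(\tfrac\hbar2+\epsilon z_j)\prod_{k\neq j}\sigma(\epsilon z_j-z_k,t)\sigma(\epsilon z_j+z_k,t)\,T_j^\epsilon+(\text{a function}),
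\]
where $T_j$ shifts $z_j$ by $\hbar$.

For $\chi\in\C^n$ let $\cV_\chi$ be the $\cM$-vector space with basis $\{e_b\}_{b\in B}$. Put $e_{bt_\lambda}=\prod_j\chi_j^{\lambda_j}e_b$, and put $e_w=0$ for $w\notin W^0$. Consider the relations
\begin{equation}\label{action}
\phi_ie_w=v_i(\cdot,w\rho)e_w-
\begin{cases}
e_{s_iw}&\text{if } s_iw>w,\\
U_i^\vee(w\rho)\,e_{s_iw}&\text{if } s_iw<w,
\end{cases}
\qquad w\in W^0 .
\end{equation}
They are the equations \eqref{univ} on the orbit of $\rho$, rescaled and subject to a Floquet condition.

\begin{thm}\label{CM}
Let $\ell=0$ and $\chi\in\C^n$. The relations \eqref{action} make $\cV_\chi$ a $\bD$-module, and
\[
\cV_\chi\simeq\bA\Big/\sum_j\bA(H_j-\chi_j),\qquad e_1\mapsto1 .
\]
Hence $F\mapsto F(e_1)$ is a $W_0$-equivariant bijection from the solutions of the quantum KZB equations of $\cV_\chi$ onto the meromorphic solutions of $H_jf=\chi_jf$ $(1\leq j\leq n)$.
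\end{thm}

Here $e_1$ is the basis vector of the neutral element. A period $\lambda+\tau\mu\in\Gamma^n$ acts on $\cV_\chi$ by
\[
\sum_bp_b(z)e_b\mapsto\sum_be^{2\pi\ii(b\rho,\mu)}p_b(z+\lambda+\tau\mu)e_b .
\]
We call a subspace \emph{elliptic} if it is stable under the periods.

\begin{thm}\label{irr}
Let $\ell=0$, and assume the following.
\begin{enumerate}
\item No blocked wall meets the open box.
\item No nonzero integer multiple of $\hbar$ lies in the group $G\subset\C$ generated by $\frac12\Gamma$ and the zeros of $U_0,\ldots,U_n$.
\end{enumerate}
Then for every $\chi\in\C^n$ the only elliptic $\bA$-submodules of $\cV_\chi$ are $0$ and $\cV_\chi$.
\end{thm}

Condition (1) says that $U_0^\vee(\rho_j)\neq0$ for all $j$, that $U_n^\vee(\rho_j)\neq0$ for $j<n$, and that $U_1^\vee$ does not vanish at $\rho_j+\rho_k$ $(j\neq k)$ or at $\rho_j-\rho_k$ $(k>j+1)$. It holds for generic couplings. Condition (2) excludes countably many steps. Both theorems are proved in Subsection \ref{spherical}.

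\subsection{The spin-$\frac12$ case}
Let $t=2\kappa$ and $\ell=2n\kappa$ again. Let $\Pi_+$ be the set of paths with $a_n\in m-\kappa-2\kappa\Z_{\geq0}$. It contains a path $\pi_0$ of weight $\rho$, for which all $\epsilon_j=1$ and $a_{n-1}=m$. The \emph{half-line system} consists of the equations \eqref{spin} for $\pi\in\Pi_+$, where the last term is omitted if $s_i\pi\notin\Pi_+$.

\begin{thm}\label{CMspin}
Assume that $1,\tau,\kappa,m$ are linearly independent over $\mathbb{Q}$. Assume also that $U_0^\vee$ has no zero in $m+\kappa\Z$, and that $m$ is the only zero of $U_n^\vee$ there. Then $F\mapsto F_{\pi_0}$ is a bijection from the meromorphic solutions of the half-line system onto the $W_0$-invariant $f\in\cM$ with
\[
D_{t_{\varpi_1}}(\rho)f=0 .
\]
\end{thm}

The operator here is given by the same product as van Diejen's Hamiltonian, but it is taken at level $2n\kappa$ instead of level zero.

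As in the trigonometric case, a \emph{Cherednik--Matsuo map} for a system with module $M$ is an $\bA$-linear map $\cV_\chi\to M$. It sends a solution $(F_\pi)$ to a finite combination $\sum p_\pi F_\pi$ that solves van Diejen's spectral problem. If the periods act semilinearly on $M$, we call the map \emph{elliptic} when it intertwines the two actions up to scalar functions.

\begin{prop}\label{nofinite}
Fix a coset of $2\kappa\Z$ for $a_0$ on which the coefficients of \eqref{spin} are finite and $c_i^\vee(\gamma_\pi)\neq0$ whenever $s_i\pi$ exists. Then the module of \eqref{spin} has no nonzero $\bA$-submodule of finite dimension over $\cM$.
\end{prop}

\begin{cor}
\textup{(i)} For generic $a_0$ and any step, the boundary quantum KZB equations of \cite{S3} admit no nonzero Cherednik--Matsuo map.

\textup{(ii)} Under the hypotheses of Theorem \ref{irr}, no system of rank less than $2^nn!$ admits a nonzero elliptic Cherednik--Matsuo map. This includes the boundary qKZ equations of the XYZ chain, which have rank $2^n$.
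\end{cor}
\begin{proof}
In (i) the image of the map has finite dimension, so it is zero by Propositions \ref{linkprop} and \ref{nofinite}. In (ii) the kernel of the map is a nonzero elliptic submodule, so it is all of $\cV_\chi$.
\end{proof}

The corollary concerns maps of the kind that occur in the trigonometric correspondence. It says nothing about integral transforms.

\section{Fourier--Mukai duality for elliptic double affine Hecke algebras}\label{sec3}

\subsection{Notations}
Let $\Lambda$ and $\Lambda^*$ be dual lattices. Put $V=\C\otimes\Lambda$, $V^*=\C\otimes\Lambda^*$, $X=E\otimes\Lambda$ and $Y=E\otimes\Lambda^*$. We allow two kinds of initial data.
\begin{enumerate}
\item[(a)] The nine-parameter data of Section \ref{sec2}, with $\Lambda=\Lambda^*=\Z^n$.
\item[(b)] Any root datum with an irreducible reduced root system. Let $\alpha_i\in\Lambda^*$ be the simple roots and $\alpha_i^\vee\in\Lambda$ their coroots, and let $-\alpha_0$ be the highest root or the highest short root. Put $x_i=\alpha_i(z)+\delta_{i0}\hbar$ and $y_i=\xi(\alpha_i^\vee)+\delta_{i0}\ell$. The affine Weyl group $W$ acts by $s_iz=z-x_i\alpha_i^\vee$ and $s_i\xi=\xi-y_i\alpha_i$. Set $v_i=\sigma$ and $U_i=U_i^\vee=u_i-\wp$, where $u_i=u_j$ if $s_i$ and $s_j$ are conjugate.
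\end{enumerate}
In both cases $c_i$, $\bD$, $\phi_w$ and $D_w(\xi)$ are defined as before, with $c_i=c_j$ for conjugate generators. The \emph{dual data} arise by exchanging $(\Lambda,z,\hbar,U_i)$ with $(\Lambda^*,\xi,\ell,U_i^\vee)$ and transposing the arguments of $v_i$. They are again of type (a) or (b).

A function $g$ on $V$ has \emph{type} $\xi\in V^*$ if
\[
g(z+\lambda+\tau\mu)=e^{-2\pi\ii\,\xi(\mu)}g(z),\qquad\lambda,\mu\in\Lambda.
\]
Such functions are the sections of a line bundle $\cL_\xi$ on $X$, and $\xi\mapsto\cL_\xi$ identifies $Y$ with $\mathrm{Pic}^0(X)$. The functions of type $\xi$ in $z$ and of type $z$ in $\xi$ are the sections of the Poincar\'e bundle $\cP$ on $X\times Y$.

Let $Z_i\subset X$ be the divisor $x_i\in\Gamma$. For $i=0,n$ in case (a), let it be $x_i\in\frac12\Gamma$. It is fixed pointwise by $s_i$. Define $Z_i^\vee\subset Y$ likewise. The formulas for $\sigma$ and Lemma \ref{vlem} give the following facts, together with their duals.
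\begin{enumerate}
\item[(V1)] $v_i$ has type $\xi-s_i\xi$ in $z$. It satisfies $v_i(s_iz,s_i\xi)=-v_i(z,\xi)$ and \eqref{UU}.
\item[(V2)] The poles of $v_i$ are at most simple and lie on $Z_i\times Y$ and $X\times Z_i^\vee$. Its residue $r_i(z,\xi)$ in the variable $x_i$ is entire in $\xi$. For $g$ of type $\xi'$ we have
\[
g(s_iz)\,r_i(z,\xi+\xi')=g(z)\,r_i(z,\xi)\qquad\text{on }Z_i .
\]
\end{enumerate}

\subsection{The Hecke algebra}
We first give a short proof of the known braid relations \cite{SU,KH,Ko} in our normalisation.

\begin{prop}\label{braid}
We have $D_i(s_i\xi)D_i(\xi)=U_i^\vee(\xi)$, and $D_w(\xi)$ does not depend on the reduced expression. Moreover,
\begin{equation}\label{tri}
D_w(\xi)=(-1)^{l(w)}\phi_w+\sum_{u<w}g_u\phi_u,
\end{equation}
where $g_u$ has type $u\xi-w\xi$.
\end{prop}
\begin{proof}
The first identity follows from (V1) and $\phi_i^2=U_i$. For each reduced expression, \eqref{tri} follows from (V1) by induction on the length.

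It remains to treat the longest element $w_J$ of a finite parabolic subgroup $W_J$ of rank two. After translating $z$ and $\xi$ we may assume that $W_J$ acts linearly. Let $\Delta=\sum_{w<w_J}g_w\phi_w$ be the difference of the two expressions for $D_{w_J}(\xi)$. The $g_w$ do not depend on the choice of the $c_i$, and they are polynomial in the couplings $\nu,u$. So we may take the couplings and $\xi$ generic. We may also take $c_i=v_i(\cdot,\rho_J)$ for $i\in J$, where $U_i^\vee(\rho_J)=0$ for $i\in J$. By (V2), $D_i(\xi)$ then maps holomorphic local sections of $\cL_{\rho_J-\xi}$ to holomorphic local sections of $\cL_{\rho_J-s_i\xi}$. Hence $\Delta$ also preserves holomorphy.

Suppose that $\Delta\neq0$, and let $w$ have maximal length with $g_w\neq0$. The poles of $g_w$ lie on $W_J$-translates of the $Z_i$. Let $Z$ be a component of such a translate, and let $r$ be the reflection that fixes it. A generic point $p\in Z$ has stabiliser $\{1,r\}$ in $W_J$.

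Write $\phi_u=c_uu$ and $f_u=g_uc_u$. Apply $\Delta$ to a local section $g$ that vanishes near all points of $W_Jp$ except $w^{-1}p$. We find that
\[
f_w(z)g(w^{-1}z)+f_{rw}(z)g(w^{-1}rz)
\]
is holomorphic near $p$. Taking for $g$ a unit and then a local equation of $w^{-1}Z$ shows that $f_w$ has at most a simple pole along $Z$.

If $rw<w$, then $c_w$ has a simple pole along $Z$. If $rw>w$, then $f_{rw}=0$, so $f_w$ is regular along $Z$, and $c_w$ is a unit there. In both cases $g_w$ is regular along $Z$. Thus $g_w$ is a holomorphic section of the nontrivial line bundle $\cL_{w\xi-w_J\xi}$. It must vanish, which is a contradiction.
\end{proof}

A \emph{bimodule} on $X$ is a quasi-coherent sheaf on $X\times X$ that is a union of coherent subsheaves whose supports are finite over both factors \cite{VdB}. Bimodules act by convolution, written $\otimes$, on each other, on sheaves on $X$ from both sides, and on sheaves on $X\times Y$.

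Let $\mathcal{D}=\bigoplus_w\mathcal{D}_w$, where $\mathcal{D}_w$ is supported on the graph of $w$ and consists of the $g\phi_w$ with $g$ meromorphic of type $w0\in V^*$. This is an algebra in bimodules. The level enters through the point $w0$.

\begin{defi}
Let $\cH_i\subset\mathcal{D}$ consist of the local sections $f+g\phi_i$ such that $g$ is regular and $f$ has at most simple poles along $Z_i$, with residue $-g\,r_i(\cdot,0)$, and no other poles. The elliptic double affine Hecke algebra $\cH$ is the subalgebra of $\mathcal{D}$ generated by $\cH_0,\ldots,\cH_n$. We write $\cH^\vee\subset\mathcal{D}^\vee$ for the algebra on $Y$ attached to the dual data.
\end{defi}

This is the residue construction of \cite{GKV}, in the twisted form considered in \cite{R1}. It does not depend on the choice of the $c_i$.

\begin{lem}\label{flat}
\textup{(i)} If $\xi\notin Z_i^\vee$, then $\cH_i\otimes\cL_\xi=\cL_\xi\oplus\cL_{s_i\xi}D_i(\xi)$.

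\textup{(ii)} The opposite algebra of $\cH$ is the algebra with the same step and couplings and with level $-\ell$.

\textup{(iii)} $\cH$ is flat as a left and as a right $\mathcal{O}_X$-module.
\end{lem}
\begin{proof}
(i) For a local section $h$ of $\cL_\xi$ we have $(f+g\phi_i)h=f'+g'\phi_i$ with $f'=fh$ and $g'=g\,s_i(h)$. By (V2), the residue condition becomes
\begin{equation}\label{res}
\mathrm{Res}\,f'=-g'\,r_i(\cdot,\xi).
\end{equation}
So $f'+g'v_i(\cdot,\xi)$ is regular, and the left side of (i) is contained in the right side. Both sides are extensions of $\cL_{s_i\xi}$ by $\cL_\xi$, so they are equal.

(ii) The anti-automorphism of $\bD$ that fixes all functions and all $\phi_i$ sends $f+g\phi_i$ to $f+s_i(g)\phi_i$. By (V2), $s_i(g)\,r_i(\cdot,s_i0)=g\,r_i(\cdot,0)$ on $Z_i$. Finally, $r_i(\cdot,s_i0)$ is the function $r_i(\cdot,0)$ of level $-\ell$.

(iii) Take $\xi$ generic. By Proposition \ref{braid}, $D_i(w\xi)D_w(\xi)$ is a constant multiple of $D_{s_iw}(\xi)$, with constant $1$ if $s_iw>w$. Let $\cH_{\leq k}$ be the sum of the products of at most $k$ of the $\cH_i$. Then (i) and induction on $k$ give
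\[
\cH_{\leq k}\otimes\cL_\xi=\bigoplus_{l(w)\leq k}\cL_{w\xi}D_w(\xi),
\]
where the sum is direct by \eqref{tri}. So each $\cH_{\leq k}$ is flat on the left, and hence so is $\cH$. Flatness on the right follows from (ii).
\end{proof}

\subsection{The quantum KZB kernel}
Consider finite sums $h=\sum_wh_w(z,\xi)\phi_w$ with meromorphic coefficients on $V\times V^*$. The algebra $\bD$ acts on them by left multiplication. Define
\[
(\phi_i^\vee h)(\xi)=h(s_i\xi)\,D_i(\xi).
\]
These operators commute with $\bD$, and $\phi_i^\vee g(\xi)=g(s_i\xi)\phi_i^\vee$. By Proposition \ref{braid} they satisfy $(\phi_i^\vee)^2=U_i^\vee$ and the braid relations. So they define an action of the algebra $\bD^\vee$ of the dual data. The element $\mathbf{1}$ satisfies
\begin{equation}\label{three}
\phi_i\mathbf{1}+\phi_i^\vee\mathbf{1}=v_i\mathbf{1},
\end{equation}
so this is the module of the universal equations \eqref{univ}. By \eqref{tri}, the elements $\phi_w^\vee\mathbf{1}=D_{w^{-1}}(\xi)$ form a second basis.

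Let $\cK^{\rm rat}$ be the sheaf on $X\times Y$ of those $h$ for which each $h_w$ has type $w\xi$ in $z$ and type $w^{-1}z$ in $\xi$. By (V1) it is stable under $\mathcal{D}$ and $\mathcal{D}^\vee$. It contains $\cP=\cP\mathbf{1}$. Since $\{\phi_w\mathbf{1}\}$ and $\{\phi_w^\vee\mathbf{1}\}$ are bases, the two actions embed $\cH\otimes\cP$ and $\cH^\vee\otimes\cP$ in $\cK^{\rm rat}$.

\begin{prop}\label{kernel}
$\cH\otimes\cP=\cH^\vee\otimes\cP$ as subsheaves of $\cK^{\rm rat}$.
\end{prop}
\begin{proof}
By \eqref{three}, a section $h=f_1\mathbf{1}+g\phi_i\mathbf{1}$ can also be written as
\[
h=f_2\mathbf{1}-g\phi_i^\vee\mathbf{1},\qquad f_2=f_1+gv_i .
\]
The computation \eqref{res} holds with $\xi$ as a variable. So $h$ lies in $\cH_i\otimes\cP$ if and only if $g$ is regular, $f_1$ is regular off $Z_i\times Y$, and $f_2$ has no pole along $Z_i\times Y$. By (V2) this is equivalent to the three conditions
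\[
g\text{ is regular},\qquad f_1\text{ is regular off }Z_i\times Y,\qquad f_2\text{ is regular off }X\times Z_i^\vee .
\]
These are unchanged when the data are replaced by the dual data. Hence $\cH_i\cP=\cH_i^\vee\cP$. The two actions commute, so
\[
\cH_{i_1}\cdots\cH_{i_k}\cP=\cH_{i_k}^\vee\cH_{i_1}\cdots\cH_{i_{k-1}}\cP=\cdots=\cH_{i_k}^\vee\cdots\cH_{i_1}^\vee\cP .
\]
Summing over all words proves the proposition.
\end{proof}

We call this common subsheaf $\cK$ the \emph{quantum KZB kernel}. It carries commuting actions of $\cH$ and $\cH^\vee$.

\subsection{The duality theorem}
For a quasi-coherent sheaf $N$ on $Y$ put $\Phi_0N=\pr_{X*}(\cP\otimes\pr_Y^*N)$. We use Mukai's theorem \cite{Mu}, which says that
\[
\Phi=R\pr_{X*}(\cP\otimes\pr_Y^*-):\ D(\mathrm{QCoh}\,Y)\longrightarrow D(\mathrm{QCoh}\,X)
\]
is an equivalence. Injective sheaves on $Y$ are direct summands of finite sums of direct images from affine open sets. They are therefore acyclic for this functor, and $\Phi=R\Phi_0$.

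By Lemma \ref{flat}(iii), flat base change, the projection formula and Proposition \ref{kernel}, there are natural isomorphisms
\begin{equation}\label{lambda}
\cH\otimes R^j\Phi_0N\simeq R^j\pr_{X*}(\cK\otimes\pr_Y^*N)\simeq R^j\Phi_0(N\otimes\cH^\vee).
\end{equation}
For $j=0$ they respect the units, because both embeddings restrict to the inclusion of $\cP$ in $\cK$. They also respect the multiplications. Indeed, the identifications
\[
\cH\otimes\cH\otimes\cP\simeq\cH\otimes\cH^\vee\otimes\cP\simeq\cH^\vee\otimes\cH\otimes\cP\simeq\cH^\vee\otimes\cH^\vee\otimes\cP
\]
are compatible with the four action maps to $\cK$, since the two actions commute.

Let $\cH\textup{-mod}$ be the category of quasi-coherent left $\cH$-modules, and $\textup{mod-}\cH^\vee$ that of quasi-coherent right $\cH^\vee$-modules. For $N$ in $\textup{mod-}\cH^\vee$, the map
\[
\cH\otimes\Phi_0N\simeq\Phi_0(N\otimes\cH^\vee)\longrightarrow\Phi_0N
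\]
makes $\Phi_0N$ a left $\cH$-module. We denote it by $\Psi(N)$.

\begin{thm}\label{duality}
For all initial data, and all steps $\hbar$ and levels $\ell$, the functor
\[
R\Psi:\ D(\textup{mod-}\cH^\vee)\longrightarrow D(\cH\textup{-mod})
\]
is an equivalence. On underlying complexes of sheaves it is the Fourier--Mukai transform $\Phi$.
\end{thm}
\begin{proof}
Both module categories are Grothendieck categories. The forgetful functors to sheaves are exact, conservative and preserve direct sums. Their left adjoints $I=\cH\otimes-$ and $I^\vee=-\otimes\cH^\vee$ are exact by Lemma \ref{flat}(iii). So the forgetful functors preserve K-injective complexes. Hence $R\Psi$ lifts $\Phi$, and it preserves direct sums.

Let $S\in D(\mathrm{QCoh}\,Y)$. Applying $\Phi$ to the unit $S\to I^\vee S$ and using adjunction gives a morphism
\[
I\Phi S\longrightarrow R\Psi(I^\vee S).
\]
Represent $S$ by a complex of injective sheaves. By \eqref{lambda} the terms of $I^\vee S$ are acyclic for $\Phi_0$, which has finite cohomological dimension. The morphism is then given termwise by \eqref{lambda} with $j=0$. So it is an isomorphism.

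For any $N$ we obtain bijections
\begin{align*}
\mathrm{Hom}(I^\vee S,N)&=\mathrm{Hom}(S,N)\simeq\mathrm{Hom}(\Phi S,\Phi N)\\
&=\mathrm{Hom}(I\Phi S,R\Psi N)\simeq\mathrm{Hom}(R\Psi(I^\vee S),R\Psi N).
\end{align*}
Their composite is the map induced by $R\Psi$.

The objects $I^\vee S$ with $S$ perfect are compact and have zero right orthogonal. They therefore generate $D(\textup{mod-}\cH^\vee)$ as a localising subcategory. Since $R\Psi$ preserves direct sums, it is fully faithful. Its essential image is a localising subcategory. It contains all objects $IS'$ because $\Phi$ is an equivalence, and these generate $D(\cH\textup{-mod})$.
\end{proof}

\begin{cor}\label{sl2}
Consider nine-parameter data. For each $(\hbar',\ell')$ in the $\mathrm{SL}_2(\Z)$-orbit of $(\hbar,\ell)$, the algebra $\cH$ is derived equivalent to a nine-parameter algebra of step $\hbar'$ and level $\ell'$.
\end{cor}
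\begin{proof}
Theorem \ref{duality} and Lemma \ref{flat}(ii) give $(\hbar,\ell)\mapsto(\ell,-\hbar)$.

Let $\Theta$ be the line bundle whose sections $g$ are one-periodic in each $z_j$ and are multiplied by $e^{-\pi\ii\tau-2\pi\ii z_j}$ under $z_j\mapsto z_j+\tau$. The quotient $s_i(g)/g$ has type $-\hbar\varpi_1$ for $i=0$ and type $0$ otherwise. On $Z_i$ it equals $1$ for $1\leq i<n$. On $2x_i=j+k\tau$ it equals $(-1)^{jk}$ for $i=n$ and $(-1)^{jk}e^{-\pi\ii k\hbar}$ for $i=0$.

So $\Theta^{-1}\otimes\cH\otimes\Theta$ is the algebra of step $\hbar$ and level $\ell-\hbar$, with $\nu_r^{(i)}$ replaced by $(-1)^{j_rk_r}\nu_r^{(i)}$ and the $U_i$ unchanged. The two moves generate $\mathrm{SL}_2(\Z)$.
\end{proof}

\begin{rema}
{\bf (i)} At level zero the dual algebra has step zero, so it is a sheaf of algebras on $Y/W_0$. The theorem then describes the modules over the quantum algebra by modules over a classical one.

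{\bf (ii)} Suppose that $N$ has a basis $\{n_\pi\}$ of weight vectors whose weights $\gamma_\pi$ avoid the $Z_i^\vee$, and that $n_\pi\phi_i^\vee=a_i(\pi)n_{s_i\pi}$. By \eqref{three}, $\Psi(N)=\bigoplus_\pi\cL_{\gamma_\pi}e_\pi$ with
\[
\phi_ie_\pi=v_i(\cdot,\gamma_\pi)e_\pi-a_i(\pi)e_{s_i\pi}.
\]
The systems \eqref{spin} and \eqref{action} have this form. In particular, van Diejen's spectral problem is the transform of an $\cH^\vee$-module of dimension $2^nn!$.
\end{rema}

\subsection{The spherical module}\label{spherical}
We return to the nine-parameter data, with $\rho$ regular and $\ell$ arbitrary. Let
\[
\bD e=\bD\Big/\sum_{i\geq1}\bD(s_i-1).
\]
It is free of rank one over $\bA$ on the class $e$ of $1$. Its $\bD$-linear maps to $\cM$ are the $W_0$-invariant functions.

\begin{lem}\label{sph}
The vectors $e_w=D_w(\rho)e$ with $w\in W^0$ form an $\cM$-basis of $\bD e$. We have $e_w=0$ for $w\notin W^0$, and \eqref{action} holds.
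\end{lem}
\begin{proof}
The $\phi_we$ with $w\in W^0$ form a basis, so the first claim follows from \eqref{tri}. If $w\notin W^0$, then $w$ has a reduced expression that ends in some $s_k$ with $k\geq1$, and $D_k(\rho)e=0$. Finally, \eqref{action} restates the formula for $D_i(w\rho)D_w(\rho)$ given by Proposition \ref{braid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CM}]
Let $\ell=0$, so that $t_\lambda\rho=\rho$. Let $\lambda$ be dominant and $i\geq1$. Either $s_it_\lambda<t_\lambda$, or $s_it_\lambda=t_\lambda s_i\notin W^0$. Since $U_i^\vee(\rho)=0$, Lemma \ref{sph} gives $D_i(\rho)e_{t_\lambda}=0$ in both cases. So $e_{t_\lambda}$ is $W_0$-invariant, and $e_{t_\lambda}=H_\lambda e$ for a $W_0$-invariant $H_\lambda\in\bA$. In particular $H_{\varpi_j}=H_j$. The map $e\mapsto H_\lambda e$ defines a $\bD$-linear endomorphism of $\bD e$.

For $w\in W^0$ we have $l(wt_\lambda)=l(w)+l(t_\lambda)$. Indeed, minimal galleries from $A$ to $A+\lambda$ and from $A+\lambda$ to $w^{-1}A+\lambda$ cross walls only in the positive direction. So the endomorphism sends $e_w$ to $e_{wt_\lambda}$. Therefore $H_\lambda H_\mu=H_{\lambda+\mu}$, and $\bD e$ is free over $\cM\otimes\C[H_1,\ldots,H_n]$ with basis $\{e_b\}_{b\in B}$. Specialising $H_j$ to $\chi_j$ gives $\cV_\chi$.
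\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
The vectors fixed by the periods are the rational sections of the bundle $\mathfrak{V}=\bigoplus_{b\in B}\cL_{b\rho}e_b$. An elliptic subspace is spanned by such vectors, as one sees from its reduced echelon basis. So we may work with rational sections of $\mathfrak{V}$, on which the $\phi_w$ act.

The summands of $\mathfrak{V}$ are pairwise non-isomorphic, since $\rho$ is regular and the elements of $B$ have distinct linear parts. By \eqref{action} and $\phi_i^2=U_i$, the matrix of $\phi_i$ is regular and invertible away from the divisors $x_i\in G$.

\emph{Step 1: a subspace stable under all $\phi_w$ is spanned by some of the $e_b$.} Let $\mathcal{J}$ be the determinant line bundle of the saturated subsheaf that it defines. Let $d_j$ be the degree of $\mathcal{J}$ on the curves along which only $z_j$ varies. Each $\phi_w$ induces a rational isomorphism from $w_*\mathcal{J}$ to $\mathcal{J}$.

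For $w=s_i$ with $1\leq i<n$, its divisor is a combination of hypersurfaces $z_i-z_{i+1}=\mathrm{const}$. Such a divisor has the same degree on $z_i$-curves and on $z_{i+1}$-curves. These degrees are $d_i-d_{i+1}$ and $d_{i+1}-d_i$. So all $d_j$ equal one integer $d$.

Now restrict to a $z_1$-curve with $z_2,\ldots,z_n$ very general. Let $S\in E$ be the sum of a divisor of $\mathcal{J}$ on it. The reflection $s_1\cdots s_n\cdots s_1$ negates $z_1$, and its matrix is singular only where $z_1\in G$ or $z_1\pm z_k\in G$. Abel's theorem gives
\[
2S\in G+\sum_{k\geq2}\Z z_k .
\]
For $s_0$ the divisor has degree zero and is supported in $\frac\hbar2+G$. So $2S-d\hbar\in G$. Since the $z_k$ are very general, it follows that $d\hbar\in G$. Hence $d=0$ by hypothesis (2).

Each nonzero Pl\"ucker coordinate of the subspace is a map from $\mathcal{J}$ to a tensor product of the $\cL_{b\rho}$. Its zero divisor has degree zero on all coordinate curves, so it is empty, and the map is an isomorphism. If more than one Pl\"ucker coordinate were nonzero, then two nonzero ones would differ in a single index. This would give $\cL_{b\rho}\simeq\cL_{b'\rho}$ with $b\neq b'$, which is false. This proves Step 1.

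\emph{Step 2: there is no proper nonzero subspace stable under all $\phi_w$.} Any two alcoves in the box are joined by a gallery inside the box, and by hypothesis (1) it crosses no blocked wall. By \eqref{action}, a stable subspace that contains one $e_b$ contains them all. Now apply Step 1.

\emph{Step 3: restriction to translations.} The translations form a normal subgroup of finite index in $W$. By Step 2 and Clifford's theorem, the rational sections of $\mathfrak{V}$ form a semisimple module for them. So each translation-stable subspace is the image of a rational projector $p$ that commutes with all $\phi_{t_\lambda}$.

Suppose that $p$ has a pole along a prime divisor $Z$. Choose $j$ such that $Z$ is not a union of $z_j$-curves. As $\hbar$ is not a torsion point, the translates $Z_k$ of $Z$ by $k\hbar$ in the variable $z_j$ are distinct. Only finitely many of them are poles of $p$. Let $C$ be the matrix of the unit translation in $z_j$. Considering the first and the last pole, we see that $C$ or $C^{-1}$ is singular along two different $Z_k$.

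The singular divisors of $C^{\pm1}$ come from the $2n$ walls that this translation crosses. There is one wall in each direction $z_j\pm z_k$, and there are two adjacent walls in the direction $z_j$. So two singular $Z_k$ would force $k\hbar\in G$ for some $k\neq0$, or $(k+\frac12)\hbar\in G$ for some $k$. Both contradict hypothesis (2).

Hence $p$ is regular, and so it is a constant diagonal matrix. Thus every translation-stable subspace is spanned by some of the $e_b$, and the simple ones partition $B$. Each $\phi_i$ permutes the simple ones. It fixes each of them, because the coefficient of $e_b$ in $\phi_ie_b$ is $v_i(\cdot,b\rho)\neq0$. By Step 2 there is only one.
\end{proof}

\subsection{The link to the spin-$\frac12$ boundary qKZB equations}\label{link}

\begin{proof}[Proof of Proposition \ref{linkprop}]
We use the notation of \cite[\S2]{S3}, in which $\theta$ is the multiplicative theta function of nome $q$. The variables there become ours after multiplication by $\tau=\log q/2\pi\ii$. Label the component $f_{\underline\epsilon}(z,\xi)$ by the path with $a_0=\xi$ and signs $\underline\epsilon$. Then $f$ is invariant under $s_i$ if and only if
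\[
f_\pi(s_iz)=\mathsf{a}\,f_\pi(z)+\mathsf{b}\,f_{s_i\pi}(z)
\]
for all $\pi$, with coefficients that we now list. Put $x=x_i(z)$ and $y=y_i(\gamma_\pi)$.

For $1\leq i<n$ and $\epsilon_i=\epsilon_{i+1}$ we have $\mathsf{a}=1$ and $\mathsf{b}=0$. For $\epsilon_i\neq\epsilon_{i+1}$ we have $y=2\epsilon_ia_{i-1}$ and
\[
\mathsf{a}=B_{Ba}(-x,-y)=\frac{\sigma(x,y)}{\sigma(x,t)},\qquad
\mathsf{b}=A_{Ba}(-x,-y)=-\frac{\sigma(y,-t)}{\sigma(x,t)} .
\]
Both cases agree with \eqref{spin}.

For $i=n$ the dynamical argument of the $K$-matrix is $\epsilon_na_{n-1}=y$. For $i=0$ it is $-\epsilon_1a_1$, which equals $y$ precisely because $\ell=2n\kappa$. In both cases $\mathsf{a}=\alpha_{Ba}(-x,y)$ and $\mathsf{b}=\beta_{Ba}(-x,y)$, with the parameters of the end concerned. The definitions in \cite[\S2.6]{S3} give
\[
\beta_{Ba}(x,y)=\frac{\widetilde\mu(y)}{\mu(-x)},\qquad\alpha_{Ba}(x,y)=\frac{Q(x,y)}{\mu(-x)},
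\]
where
\begin{multline*}
Q(x,y)=\frac{1}{\theta(dq^{-x-y}/\widetilde a)}\Bigl(
\frac{\theta(\widetilde aq^y,\widetilde bq^y,\widetilde cq^y,\widetilde dq^{-y},dq^{y-x}/\widetilde a)}{\theta(q^{2y})}\\
-\frac{\theta(aq^x,bq^x,cq^x,dq^{-x},dq^{x-y}/\widetilde a)}{\theta(q^{2x})}\Bigr).
\end{multline*}
Since $abcd=q\widetilde a^2$, we have $Q(x+1,y)=q^{2y}Q(x,y)$. On $q^{x+y}=d/\widetilde a$ both terms in the bracket equal $\theta(aq^x,bq^x,cq^x,dq^{-x})$, so the first factor contributes no pole. The remaining poles in $x$ are simple and lie at $q^{2x}=q^k$, with residue a constant multiple of $q^{ky}$.

By Lemma \ref{vlem}(i) there is therefore a $\nu$ for which $Q(-x,y)-v_\nu(x,y)$ is holomorphic in $x$. This difference has nontrivial multipliers, so it vanishes. Moreover $\nu\neq0$ unless the $K$-matrix is anti-diagonal. Unitarity of the $K$-matrix reads
\[
v_\nu(x,y)v_\nu(-x,y)=\mu(x)\mu(-x)-\widetilde\mu(y)\widetilde\mu(-y),
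\]
which is \eqref{UU}. We obtain \eqref{spin} with $c_i=\mu$ and $c_i^\vee=-\widetilde\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CMspin}]
The hypotheses imply that $\rho$ is regular and that $w\mapsto w\rho$ is injective. The affine root with wall $z_j-z_k+p=0$ takes the value $t(k-j+np)$ at $\rho$. This is $\pm t$ only for the walls $z_i=z_{i+1}$ and $z_1-z_n=1$. By the hypotheses, the only other blocked wall is $z_n=0$. So the blocked walls are the walls of the dominant chamber together with $z_1-z_n=1$.

Split $W^0=\Omega\sqcup\Omega'$ according to whether the alcove lies in $z_1-z_n<1$ or in $z_1-z_n>1$. By Lemma \ref{sph}, the $e_w$ with $w\in\Omega'$ span a submodule of $\bD e$. The corresponding region is convex and no blocked wall meets its interior, so each of these $e_w$ generates the submodule. Also $t_{\varpi_1}\in\Omega'$. Hence the $W_0$-invariant $f$ with $D_{t_{\varpi_1}}(\rho)f=0$ are the $\bD$-linear maps to $\cM$ from the quotient. The quotient has basis $\{e_w\}_{w\in\Omega}$.

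The set $\Omega\rho$ consists of the points that can be reached from $\rho$ by moves $\xi\mapsto s_i\xi$ with $U_i^\vee(\xi)\neq0$. For $\pi\in\Pi_+$, the hypotheses give $U_i^\vee(\gamma_\pi)\neq0$ exactly when $s_i\pi$ exists and lies in $\Pi_+$. Every path in $\Pi_+$ can be moved to $\p%
i_0$ inside $\Pi_+$ by repeatedly increasing the $\kappa$-coefficient of some $a_j$. So $\Omega\rho$ is the set of weights of $\Pi_+$, and distinct paths have distinct weights.

For $w=s_{i_1}\cdots s_{i_k}\in\Omega$ reduced, the number
\[
c_w^\vee=c_{i_1}^\vee(s_{i_2}\cdots s_{i_k}\rho)\cdots c_{i_k}^\vee(\rho)
\]
is nonzero and independent of the reduced expression. In the basis $e_w/c_w^\vee$ of the quotient, the relations \eqref{action} become the half-line system.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nofinite}]
Suppose there is a nonzero $\bA$-submodule of finite dimension. The sum of its $W_0$-translates is a $\bD$-submodule $N$ of finite dimension. Only finitely many $e_\pi$ occur in the elements of $N$.

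Fix a point $a$ of the given coset, and write the entries of a path as $a_j=a+h_j\kappa$ with $h_j\in\Z$. Among the paths that occur, choose $\pi$ with $\sum_jh_j$ maximal. Choose $i$ with $h_i$ minimal. Then $s_i\pi$ exists and has a larger sum, so it does not occur.

Take an element of $N$ whose $e_\pi$-coefficient $p$ is nonzero, and apply $\phi_i$. The coefficient of $e_{s_i\pi}$ in the result is $-c_i^\vee(\gamma_\pi)\,s_i(p)\neq0$. This is a contradiction.
\end{proof}

\end{document}
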